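\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\tx}{\mathbf x}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

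\begin{document}

\title[Higher Deligne-Lusztig representations]{A short proof of the decomposition of higher Deligne-Lusztig representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie decomposed elliptic higher Deligne-Lusztig representations into irreducible summands of Yu's type. We give a short proof. Its main step reduces, by Shintani descent, to four identities between idempotents of a finite group algebra. We also show by an example that the theorem, as originally stated, needs a condition on the Borel subgroup. For admissible Borel subgroups, which always exist and include the convex ones, our proof uses no inner product formula. For any other Borel subgroup allowed in the original statement, we prove that the theorem holds if and only if the inner product formula quoted in the original proof holds.
\end{abstract}

\maketitle

\section{Introduction}

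\subsection{Background and motivations}
Let $k$ be a non-archimedean local field with residue field $\BF_q$ of characteristic $p$. Let $\breve k$ be the completed maximal unramified extension, with Frobenius $F$. Consider a connected reductive $k$-group $G$, a maximal $k$-torus $T$ which splits over $\breve k$, and an $F$-fixed point $\tx$ of the apartment of $T$. For $r\in\BZ_{\ge0}$ let $G_r=G_\tx/G_\tx^{r+}$ be the Moy-Prasad quotient of the parahoric subgroup.

Let $\CU$ be the set of unipotent radicals of Borel subgroups over $\breve k$ containing $T$, and put $\wp(g)=g\i F(g)$. For $U\in\CU$, the group $G_r^F\times T_r^F$ acts on $X_{T,U,r}=\wp\i(FU_r)\subseteq G_r$. A character $\phi$ of $T^F$ of depth at most $r$ then gives the higher Deligne-Lusztig representation
\[R^G_{T,U,r}(\phi)=H_c^*(X_{T,U,r})[\phi]\]
of \cite{L04}, \cite{CI}. For elliptic $T$, Nie \cite[Theorem 1.6]{N} described its irreducible summands.

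His proof has two long parts. The first identifies $R^G_{T,U,r}(\phi)$ with a simpler representation $\CR^G_{T,U,r}(\phi)$, modelled on \cite{CS}, by computing three inner products. One of them is the main theorem of Chan \cite{Ch}. The second part shows, in explicit coordinates, that a certain cohomology is concentrated in one degree. Later, Ivanov and Nie \cite{IN} redid the first part for convex $U$, degree by degree, using Steinberg cross-sections and vanishing theorems for local systems; see also \cite{LNY}. Takaya \cite{Ta} follows their approach and treats the second part by another explicit computation. A different decomposition, due to Z.~Yu \cite{ZY}, again rests on \cite{Ch}. We replace both long parts by short arguments.

\subsection{Irreducible decomposition}
As in \cite{N}, we assume throughout that
\[\tag{$*$} p \text{ is odd, is not bad for $G$, and does not divide } |\pi_1(G_\der)|.\]
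Then $\phi$ has a Howe factorization $(G^i,\phi_i,r_i)_{-1\le i\le d}$. Put $L=G^0$. The factorization gives subgroups $E\subseteq K^+\subseteq H\subseteq K$ of $G_r$ and a character $\chi$ of $(K^+)^F$, recalled in \S\ref{ss:Howe}. Set
\[\CI_U=(K\cap U_r)E,\qquad Z=\wp\i(F\CI_U)\subseteq G_r,\qquad \CR^G_{T,U,r}(\phi)=H_c^*(Z)[\phi].\]
In \S\ref{ss:adm} we define \emph{admissible} elements of $\CU$ by a condition on the root system. The first step is the following comparison.

\begin{proposition}\label{compare}
Let $U\in\CU$ and $\Delta=R^G_{T,U,r}(\phi)-\CR^G_{T,U,r}(\phi)$.
\begin{enumerate}
\item If $U$ is admissible, then $\Delta=0$.
\item In general, $\<\Delta,\ind_{K^F}^{G_r^F}\tau\>=0$ for every $K^F$-module $\tau$ on which $(K^+)^F$ acts by $\chi$.
\end{enumerate}
\end{proposition}

The idea is that both characters are twisted traces on induced representations of $G_r(\BF_{q^n})$. One of these representations embeds in the other, and for admissible $U$ the twisted operator is nilpotent on the quotient.

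We say that $L$ is standard for $U$ if $L$ and $U$ generate a parabolic subgroup with Levi factor $L$. In this case $\kappa_\phi=H_c^*(Z\cap H)[\phi|_{(T_r^{0+})^F}]$ is a virtual $K^F$-module, see \S\ref{ss:kappa}.

\begin{theorem}\label{main}
Suppose that $T$ is elliptic and that $L$ is standard for $U$.
\begin{enumerate}
\item We have
\[\CR^G_{T,U,r}(\phi)=\ind_{K^F}^{G_r^F}\kappa_\phi\otimes R^L_{T,U\cap L,0}(\phi_{-1})=\sum_\rho m_\rho\ind_{K^F}^{G_r^F}\kappa_\phi\otimes\rho,\]
where $\sum_\rho m_\rho\rho$ is the irreducible decomposition of the classical Deligne-Lusztig representation $R^L_{T,U\cap L,0}(\phi_{-1})$. Up to a common sign, the $\ind_{K^F}^{G_r^F}\kappa_\phi\otimes\rho$ are irreducible and pairwise non-isomorphic.
\item If $U$ is admissible, then $R^G_{T,U,r}(\phi)=\CR^G_{T,U,r}(\phi)$. There is always an admissible $U$ for which all the $G^i$ are standard.
\item Without admissibility, $R^G_{T,U,r}(\phi)=\CR^G_{T,U,r}(\phi)$ holds if and only if
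\begin{equation}\label{norm}
\<R^G_{T,U,r}(\phi),R^G_{T,U,r}(\phi)\>=|W_\phi|,
\end{equation}
where $W_\phi$ is the stabilizer of $\phi|_{T_r^F}$ in the Weyl group $W_{G_0}(T_0)^F$.
\end{enumerate}
\end{theorem}

\subsection{The choice of Borel subgroup}
In \cite{N} the equality $R^G_{T,U,r}(\phi)=\CR^G_{T,U,r}(\phi)$ is asserted with no admissibility condition, and \eqref{norm} is quoted from \cite[Theorem 6.2]{Ch}. With that input, Theorem \ref{main}(1) and (3) give the statement of \cite{N} in full. However, the input is not valid for every $U$.

\begin{proposition}\label{counter}
There are an inner form $G$ of $\GL_{60}$, an elliptic torus $T$ and $U\in\CU$ such that $R^G_{T,U,r}(1)\ne\CR^G_{T,U,r}(1)$ for all $r\ge1$.
\end{proposition}

Here $L=G$ is standard for $U$. So \cite[Theorem 1.6]{N} and \cite[Theorems 5.2 and 6.2]{Ch} need some hypothesis on $U$, and the first of these holds exactly in the cases given by Theorem \ref{main}(3). Results for convex $U$ are not affected. The example plays no role in the proof of Theorem \ref{main}.

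\subsection{Structure of the paper}
In \S\ref{s:prelim} we prove a commutator lemma, of the kind introduced in \cite{L04} and used in \cite{CS} and \cite[Lemma 4.3]{N}. We also construct admissible $U$, using the chambers in good position of \cite{HN}, as is done for convexity in \cite{NTY}, \cite{IN}. Proposition \ref{compare} is proved in \S\ref{s:compare}. The trace formula there is classical for $r=0$, see \cite{A}, \cite{DM}, and products of idempotents of opposite unipotent groups appear in \cite{Da}, \cite{CMO}. In \S\ref{s:decomp} we finish the proof of Theorem \ref{main}. That section follows the outline of \cite[\S7]{N}. Its new point is that the K\"unneth computation, used there for Euler characteristics, already gives concentration in one degree. The example is in \S\ref{s:example}.

\subsection*{Conventions and notation}
Varieties are taken up to perfection and identified with their $\ov\BF_q$-points. Coefficients are in $\Ql$ with $\ell\ne p$, and $H_c^*=\sum_i(-1)^iH_c^i$. The character of $H_c^*(X)[\phi]$ is $g\mapsto|T_r^F|\i\sum_t\phi(t)\i\tr((g,t);H_c^*(X))$. For a subgroup $M\subseteq G$, we write $M_r^s$ for the image of $M\cap G_\tx^s$ in $G_r$, and $\Phi(M)$ for the set of roots of $T$ in $M$. The root subgroup of $\alpha$ is $G^\alpha$, and the opposite of $V\in\CU$ is $\ov V$.

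The letter $n$ always denotes a positive multiple of the order $n_0$ of $F$ on $X_*(T)$. We let $k_n/k$ be the unramified extension of degree $n$, and put $\Nm(t)=tF(t)\cdots F^{n-1}(t)$ and $\phi^{(n)}=\phi\circ\Nm$.

\section{Subgroups of Yu's type and Borel subgroups}\label{s:prelim}

\subsection{Howe factorization}\label{ss:Howe}
By \cite[Proposition 3.6.7]{Kal} there are twisted Levi subgroups $T=G^{-1}\subseteq G^0\subsetneq\cdots\subsetneq G^d=G$, integers $0=r_{-1}<r_0<\cdots<r_{d-1}\le r_d\le r$ (with $r_0\ge0$ if $d=0$), and characters $\phi_i$ of $(G^i)^F$ of depth at most $r_i$, such that $\phi=\prod_{i\ge-1}\phi_i|_{T^F}$. For $i\ge0$ the character $\phi_i$ is trivial on $(G^i_\ssc)^F$, and for $0\le i<d$ it is $G^{i+1}$-generic of depth $r_i$.

For $\alpha\in\Phi(G^i)\setminus\Phi(G^{i-1})$ put $r(\alpha)=r_{i-1}$. By \cite[Lemma 3.6.8]{Kal},
\begin{equation}\label{depth}
r(\alpha)=\min\{s\in\BZ_{\ge0};\ \phi^{(n)}\circ\alpha^\vee\text{ is trivial on }1+\varpi^{s+1}\CO_{k_n}\},
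\end{equation}
where $\varpi$ is a uniformizer of $k$. Define
\[H=L_r^{0+}\prod_{i=1}^d(G^i)_r^{r_{i-1}/2},\qquad K=L_rH,\qquad K^+=L_r^{0+}\prod_{i=1}^d(G^i)_r^{r_{i-1}/2+}.\]
Let $E$ be generated by the $(G^i_\der)_r^{r_{i-1}+}$ for $0\le i\le d$ and all the $(G^\alpha)_r^{r(\alpha)/2+}$. These groups are connected and $F$-stable. Since $r(\alpha+\beta)\le\max\{r(\alpha),r(\beta)\}$, the commutator relations and \cite[\S6.4]{BT} give the following standard facts.
\begin{itemize}
\item[(a)] Each of $H$, $K^+$, $E$ is, as a variety, the product in any order of its intersections with $T_r$ and with the root subgroups. So are $V_r\cap V'_r$ and $K\cap V_r\cap V'_r$ for $V,V'\in\CU$.
\item[(b)] The groups $E$, $K^+$, $H$ are normal in $K$. We have $K/H=L_0$ and $K^+=T_r^{0+}E$. The group $C=K^+/E$ is central in $K/E$.
\item[(c)] The root subgroups of $H/E$ are trivial or isomorphic to $\mathbb G_a$, and the nontrivial ones come in opposite pairs. They commute with each other, except that $[u_\alpha(x),u_{-\alpha}(y)]=\alpha^\vee(1+\varpi^{r(\alpha)}xy)$ in suitable coordinates.
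\end{itemize}

Let $\chi=\prod_{i\ge0}\hat\phi_i$ be Yu's character of $(K^+)^F$ \cite[\S4]{Yu}. It agrees with $\theta=\prod_{i\ge0}\phi_i|_{L^F}$ on $(L_r^{0+})^F$, hence with $\phi$ on $(T_r^{0+})^F$. It is trivial on $E^F$, because by $(*)$ the covering $G^i_\ssc\to G^i_\der$ is bijective in positive depth. So $\chi$ is a character of $C^F$. Composing with $\Nm:C^{F^n}\to C^F$ gives a character $\chi^{(n)}$ of $(K^+)^{F^n}$. It is invariant under $F$ and $K^{F^n}$, is trivial on $E^{F^n}$, and agrees with $\phi^{(n)}$ on $(T_r^{0+})^{F^n}$.

\subsection{A commutator lemma}
\begin{lemma}\label{comm}
Let $V\in\CU$ and $y\in V_r^{F^n}\setminus K$. There exists $z\in(E\cap\ov V_r)^{F^n}$ such that $yzy\i\in K^+$ and $\chi^{(n)}(yzy\i)\ne1$.
\end{lemma}

\begin{proof}
All elements below are $F^n$-fixed. We may multiply $y$ on the left by $K\cap V_r$. Do so in such a way that $y\in G^i_r$ with $i$ as small as possible. Then $i\ge1$. Put $M=G^{i-1}$, $s=r_{i-1}$ and $\Psi=\Phi(G^i)\setminus\Phi(M)$.

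Write $y=my'$ with $m\in M_r\cap V_r$ and $y'=\prod_{\beta\in\Psi\cap\Phi(V)}y_\beta$. Let $t$ be the least depth of the $y_\beta$. We have $t<s/2$, since otherwise $my'm\i\in K\cap V_r$ and $y$ could be replaced by $m$. Among the $\beta$ for which $y_\beta$ has depth $t$, choose $\alpha$ of least height for $V$.

Let $A$ be generated by $(G^i_\der)_r^{s+}$, $(M_\der)_r^s$ and the $(G^\beta)_r^{s/2+}$ for $\beta\in\Psi$. Then $A\subseteq E$, the group $M_r$ normalizes $A$, and $[M_r,T_r^s]\subseteq A$.

Take $z\in(G^{-\alpha})_r^{s-t}\subseteq A$. The commutator $[y',z]$ lies in $(G^i_\der)_r^s$. Modulo $(G^i_\der)_r^{s+}$ it is a product of terms of weight $-\alpha+\sum_\beta n_\beta\beta$, where $n_\beta\ge0$ and only those $\beta$ occur for which $y_\beta$ has depth $t$. By the choice of $\alpha$, the only term of weight zero comes from $[y_\alpha,z]$. It equals $\alpha^\vee(1+\varpi^sc)$, where $c$ runs over $\BF_{q^n}$ as $z$ varies. The terms of nonzero weight lie in $A$. Hence $y'zy'^{-1}$, and therefore $yzy\i$, lies in $\alpha^\vee(1+\varpi^sc)A$. As $r(\alpha)=s>0$, we conclude by \eqref{depth}.
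\end{proof}

\subsection{Admissible Borel subgroups}\label{ss:adm}
We say that $V'\in\CU$ lies \emph{between} $V$ and $V''$ if $\Phi(V')\subseteq\Phi(V)\cup\Phi(V'')$. Two finite sequences in $\CU$ are \emph{equivalent} if one can be turned into the other by repeatedly inserting or deleting a term which lies between its two neighbours. We call $U$ \emph{admissible} if, for some $m$, the sequence $(F^mU,\dots,FU,U)$ is equivalent to one ending in $(\ov U,U)$.

\begin{lemma}\label{exist}
Suppose that $T$ is elliptic, and consider the following condition.
\begin{itemize}
\item[$(\dagger)$] For each $j\ge1$ there is $V_j\in\CU$ with $\bigcap_{i=0}^j\Phi(F^iU)=\Phi(U)\cap\Phi(V_j)$.
\end{itemize}
If $U$ satisfies $(\dagger)$, it is admissible. There exists $U$ satisfying $(\dagger)$ for which all the $G^i$ are standard.
\end{lemma}

\begin{proof}
The set $\Phi(V_j)$ consists of the roots of $U$ lying in all of $\Phi(FU),\dots,\Phi(F^jU)$ and the roots of $\ov U$ lying in at least one of them. Hence $V_1=FU$, the group $V_{j+1}$ lies between $FV_j$ and $FU$, and $FU$ lies between $V_{j+1}$ and $U$. Therefore
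\[(\dots,FV_j,FU,U)\sim(\dots,FV_j,V_{j+1},FU,U)\sim(\dots,FV_j,V_{j+1},U).\]
By induction, $(F^jU,\dots,U)$ is equivalent to a sequence ending in $(V_j,U)$. As $T$ is elliptic, each $F$-orbit of roots has sum zero. So $V_j=\ov U$ for large $j$.

For the existence, write $\mathbb R\Phi(G)^\vee=\mathfrak a_1\oplus\mathfrak a_2\oplus\cdots$ as a sum of irreducible real $\<F\>$-modules, such that the annihilator of each $\Phi(G^i)$ is an initial partial sum. Then $F$ acts on $\mathfrak a_l$ as a rotation by an angle $\vartheta_l\in(0,\pi]$. Choose $v_l\in\mathfrak a_l$ such that every root vanishing on $v_l$ vanishes on $\mathfrak a_l$. Let $\Phi(U)$ consist of the roots $\alpha$ for which the first nonzero $\alpha(v_l)$ is positive. All the $G^i$ are standard for $U$.

Define $V_j$ in the same way, replacing $v_l$ by $F^jv_l$ if $j\vartheta_l<\pi$ and by $-v_l$ otherwise. In the first case $v_l,\dots,F^jv_l$ lie in the cone spanned by $v_l$ and $F^jv_l$. In the second case their convex hull contains $0$. This gives $(\dagger)$.
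\end{proof}

\begin{remark}
If $U$ is convex in the sense of \cite{IN}, then $\bigcap_{i=0}^j\Phi(F^iU)$ and its complement in $\Phi(U)$ are both closed under addition of roots. So $(\dagger)$ holds and $U$ is admissible.
\end{remark}

\section{Comparison of the two representations}\label{s:compare}

\subsection{Four identities}
Let $\CA=\Ql[G_r^{F^n}]$. For a subgroup $I\subseteq G_r$, let $[I]\in\CA$ be the average of the elements of $I^{F^n}$. Let $e_T=|T_r^{F^n}|\i\sum_t\phi^{(n)}(t)\i t$ be the idempotent of $\phi^{(n)}$, and let $e_+$ be that of $\chi^{(n)}$. Both are fixed by $F$, and $e_+$ commutes with $K^{F^n}$. For $V\in\CU$ consider the idempotents
\[e_V=e_T[V_r],\qquad \epsilon_V=e_T[\CI_V]=e_Te_+[K\cap V_r].\]
Note that $\epsilon_Ve_+=\epsilon_V$ and $\epsilon_Ve_V=e_+e_V$.

\begin{lemma}\label{idem}
For $V,V',V''\in\CU$ we have, with integers $a,b$ independent of $n$:
\begin{enumerate}
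\item $e_Ve_{V'}e_{V''}=e_Ve_{V''}$ if $V'$ lies between $V$ and $V''$;
\item $e_{\ov V}e_+e_V=e_{\ov V}e_V$;
\item $e_+e_Ve_+=q^{-an}\epsilon_V$;
\item $e_+e_Ve_{V'}=q^{-bn}\epsilon_Ve_{V'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two follow from the factorizations
\[V'_r=(V'_r\cap V_r)(V'_r\cap V''_r),\qquad K^+=(E\cap\ov V_r)\,T_r^{0+}\,(E\cap V_r).\]
With $y,z$ as in Lemma \ref{comm}, we have $e_+yz=\chi^{(n)}(yzy\i)e_+y$, while $ze_+=e_+$ and $z[\ov V_r]=[\ov V_r]$. Thus
\begin{equation}\label{support}
e_+\,y\,e_+=e_+\,y\,[\ov V_r]=0\qquad\text{for }y\in V_r^{F^n}\setminus K.
\end{equation}
This gives (3). Applied to $\ov{V'}$ in place of $V$, it also gives
\[e_+e_Ve_{V'}=e_+[V_r\cap\ov{V'_r}]e_{V'}=q^{-bn}e_+[K\cap V_r\cap\ov{V'_r}]e_{V'}=q^{-bn}\epsilon_Ve_{V'}.\qedhere\]
\end{proof}

\subsection{A trace formula}
For a sequence of the form $n\mapsto\sum_ic_i\lambda_i^{n/n_0}$, with finitely many $\lambda_i\in\Ql^\times$, we call $\sum_ic_i$ its \emph{value at zero}. This value is well defined and linear in the sequence. It does not change when the sequence is multiplied by $q^{bn}$.

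Let $g\in G_r^F$. By Lang's theorem, $g=F^n(h)h\i$ for some $h\in G_r$. Then $\gamma=\wp(h)$ lies in $G_r^{F^n}$, and we call it a \emph{lift} of $g$. For an idempotent $e\in\CA$ define
\[\Theta_\gamma:\CA e\to\CA e,\qquad f\mapsto\gamma F(f)e.\]

\begin{lemma}\label{trace}
Let $I$ be $U_r$ or $\CI_U$, and let $e=e_T[I]$. Then $\tr(\Theta_\gamma;\CA e)$ depends only on $g$ and $n$. Its value at zero is the trace of $g$ on $H_c^*(\wp\i(FI))[\phi]$.
\end{lemma}

\begin{proof}
We may compute the trace on $\CA$, since $f\mapsto\gamma F(f)e$ maps $\CA$ into $\CA e$. For $a\in G_r^{F^n}$, the coefficient of $a$ in $\gamma F(a)e$ is the coefficient of $\wp(ha)\i$ in $e$. Hence
\[\tr(\Theta_\gamma;\CA e)=\frac{q^{-n\dim I}}{|T_r^{F^n}|}\sum_{y\in T_r^{F^n}}\phi^{(n)}(y)\,\sharp\{x\in G_r;\ F^n(x)=gx,\ \wp(x)\in Iy\}.\]
Write $y=\wp(s)$ with $s\in T_r$, so that $F^n(s)=s\Nm(y)$. Replacing $x$ by $xs$ and putting $t=\Nm(y)\i$, we obtain
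\[\tr(\Theta_\gamma;\CA e)=\frac{q^{-n\dim I}}{|T_r^F|}\sum_{t\in T_r^F}\phi(t)\i\,\sharp\{x\in\wp\i(I);\ F^n(x)=gxt\}.\]
By the Lefschetz trace formula, the last cardinality has value $\tr((g,t);H_c^*(\wp\i(I)))$ at zero; see \cite[\S3.3]{DL}. Finally, $F$ identifies $\wp\i(I)$ with $\wp\i(FI)$ equivariantly.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{compare}]
Consider the map
\[\iota:\CA\epsilon_U\to\CA e_U,\qquad f\mapsto fe_U.\]
Its image is $\CA e_+e_U$. It is injective, because $\iota(f)e_+=q^{-an}f$ by Lemma \ref{idem}(3). For $f\in\CA\epsilon_U$ we have $F(f)\in\CA\epsilon_{FU}$, so Lemma \ref{idem}(4) gives
\[\Theta_\gamma\iota(f)=\gamma F(f)e_+e_{FU}e_U=q^{-bn}\gamma F(f)e_U=q^{-bn}\gamma F(f)\epsilon_Ue_U=q^{-bn}\iota\Theta_\gamma(f).\]
Thus $\Theta_\gamma$ acts on $Q=\CA e_U/\CA e_+e_U$. By Lemma \ref{trace}, the number $D_n(g)=\tr(\Theta_\gamma;Q)$ is independent of the lift $\gamma$, and its value at zero is $\Delta(g)$.

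(1) Let $U$ be admissible. By Lemma \ref{idem}(1) and (2), for some $m$ we have
\[\Theta_\gamma^m(\CA e_U)\subseteq\CA e_{F^mU}\cdots e_{FU}e_U\subseteq\CA e_{\ov U}e_U\subseteq\CA e_+e_U.\]
So $\Theta_\gamma$ is nilpotent on $Q$, and $\Delta=0$.

(2) We first show that $e_+Q=0$. By the Bruhat decomposition of $G_0$ and the Iwahori decomposition of $G_r^{0+}$, the space $\CA e_U$ is spanned by elements $y\dot we_U$. Here $\dot w$ represents an element $w\in W_{G_0}(T_0)$, and $y\in{}^w\ov U_r$. Suppose that $e_+y\dot we_U\ne0$. Then $y\in K$ by \eqref{support}, so $y$ commutes with $e_+$ and $e_+\dot we_T\ne0$. Hence $w$ fixes the restriction of $\phi^{(n)}$ to $(T_r^{0+})^{F^n}$. By \eqref{depth} it preserves the function $\alpha\mapsto r(\alpha)$, so $\dot w$ normalizes the pair $(K^+,\chi^{(n)})$. Therefore $e_+y\dot we_U=y\dot we_+e_U$, which is zero in $Q$.

Now let $g\in K^F$, and choose $h$ in $K$. Consider the finite set
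\[\Omega=\{x\in K^+h;\ F^n(x)x\i\in G_r^F\}=\{x\in K^+h;\ \wp(x)\in G_r^{F^n}\}.\]
For $x\in\Omega$ write $F^n(x)x\i=jg$ and $\wp(x)=j'\gamma$, so that $j'\gamma$ is a lift of $jg$. By Lang's theorem, the maps $x\mapsto j\in(K^+)^F$ and $x\mapsto j'\in(K^+)^{F^n}$ are surjective, each with fibres of constant size. If $c$ is the image of $xh\i$ in the central subgroup $C$, then $j$ and $j'$ have images $c\i F^n(c)$ and $c\i F(c)$. So $\chi(j)=\chi^{(n)}(j')$. Averaging over $\Omega$ gives
\[\frac1{|(K^+)^F|}\sum_{j\in(K^+)^F}\chi(j)\i D_n(jg)=\tr(e_+\Theta_\gamma;Q)=0.\]
Taking values at zero, we see that the $\chi$-isotypic part of $\Delta|_{K^F}$ vanishes. Frobenius reciprocity finishes the proof.
\end{proof}

\section{The irreducible summands}\label{s:decomp}
In this section $T$ is elliptic and $L$ is standard for $U$. Let $\bar K$, $\bar H$, $\bar L$, $\bar\CI$ be the images of $K$, $H$, $L_r$, $\CI_U$ in $K/E$. Let $P$ and $P^-$ be the images of $H\cap U_r$ and $H\cap\ov U_r$. Then $\bar H\cap\bar L=C$ and $\bar\CI=P\rtimes(\bar\CI\cap\bar L)$. Since $L$ is standard, $\bar L$ normalizes $P$ and $FP$.

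Let $\bar Z^K$, $\bar Z^H$, $\bar Z^L$ be the preimages of $F\bar\CI$ under $\wp$ in $\bar K$, $\bar H$, $\bar L$. Dividing by the connected unipotent group $E$ shifts cohomology by an even degree. By Lang's theorem, $Z=G_r^F\times^{K^F}(Z\cap K)$. Therefore
\begin{equation}\label{induce}
\CR^G_{T,U,r}(\phi)=\ind_{K^F}^{G_r^F}H_c^*(\bar Z^K)[\phi],\qquad\kappa_\phi=H_c^*(\bar Z^H)[\chi].
\end{equation}

\subsection{The module $\kappa_\phi$}\label{ss:kappa}
As in \cite{N}, we let $H^F$ act on $H_c^i(\bar Z^H)[\chi]$ by left translation, and $L_r^F$ by conjugation multiplied by $\theta$. Both actions restrict to the character $\chi$ on $(L_r^{0+})^F$. So they define an action of $K^F$.

\begin{proposition}\label{kappa}
The $H^F$-module $\bigoplus_iH_c^i(\bar Z^H)[\chi]$ is irreducible. In particular only one summand is nonzero, and $\pm\kappa_\phi$ is a $K^F$-module which is irreducible under $H^F$.
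\end{proposition}

\begin{proof}
Let $1\ne v\in(\bar H/C)^F$. By (c) and \eqref{depth}, there is $v'\in(\bar H/C)^{F^n}$ with $\chi([v,\Nm v'])=\chi^{(n)}([v,v'])\ne1$. By the Stone-von Neumann theorem, $\bar H^F$ has a unique irreducible representation $\eta$ on which $C^F$ acts by $\chi$. So the $\chi$-part and the $\chi\i$-part of $\bigoplus_iH_c^i(\bar Z^H)$ are $\eta^{\oplus m}$ and $(\eta^*)^{\oplus m'}$ for some $m,m'\ge0$.

The map $(x,x')\mapsto(\wp(x),\wp(x'),x\i x')$ identifies $\bar H^F\backslash(\bar Z^H\times\bar Z^H)$ with
\[\Sigma=\{(u,u',y)\in FP\times FP\times\bar H;\ uF(y)=yu'\}.\]
By the K\"unneth formula, $mm'=\sum_i\dim H_c^i(\Sigma)[\chi]$, where $C^F$ acts by translating $y$.

Write $y=abc$ with $(a,b,c)\in P\times P^-\times C$. The equation of $\Sigma$ becomes
\[uF(a)\,\wp(c)=abF(b)\i\cdot[F(b),u']\cdot u'.\]
Let $B$ be the variety of pairs $(a,b)$ with $abF(b)\i\in FP\times C$, and let $f(a,b)$ be the $C$-component of this element. Eliminating $u$, we find that $\Sigma$ is the $C^F$-torsor over $B\times FP$ given by
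\[\wp(c)=f(a,b)\,[F(b),u'].\]
Let $\mathcal L$ be the rank one local system on $B\times FP$ attached to $\chi$.

If $b\ne1$, then $F(b)$ has a nontrivial component at some root $\alpha$. By (c) and \eqref{depth}, $\mathcal L$ is a nontrivial Artin-Schreier sheaf along each coset of the root subgroup of $-\alpha$ in $FP$. Such a sheaf on $\BA^1$ has no compactly supported cohomology, so the locus $b\ne1$ contributes nothing in any degree. The locus $b=1$ is the affine space $(P\cap FP)\times FP$, and $\mathcal L$ is trivial there. Hence $mm'=1$.
\end{proof}

\subsection{The decomposition}
\begin{lemma}\label{tensor}
We have $H_c^*(\bar Z^K)[\phi]=\kappa_\phi\otimes R^L_{T,U\cap L,0}(\phi_{-1})$.
\end{lemma}

\begin{proof}
Let $\bar H^F\rtimes\bar L^F$ act on $\bar Z^H\times\bar Z^L$ by $(h,l):(x,y)\mapsto(hlxl\i,ly)$. The map
\[(x,y)\mapsto\wp(xy)=y\i\wp(x)y\cdot\wp(y)\]
makes $\bar Z^H\times\bar Z^L$ a torsor over $F\bar\CI$ under this group. On the other hand, $\bar Z^K$ is a torsor over $F\bar\CI$ under $\bar K^F=(\bar H^F\rtimes\bar L^F)/C^F$. So multiplication identifies $\bar Z^K$ with $\bar Z^H\times^{C^F}\bar Z^L$, and
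\[H_c^*(\bar Z^K)[\phi]=H_c^*(\bar Z^H)[\chi]\otimes H_c^*(\bar Z^L)[\phi].\]
Here $\bar L^F$ acts on the first factor by conjugation. It remains to show that the second factor is $\theta\otimes R^L_{T,U\cap L,0}(\phi_{-1})$. We argue as in \cite[Proposition 3.7]{Ch}.

Since $(L_\der)_r^{0+}\subseteq E$, there is a homomorphism $\pi:\tilde L=(L_\ssc)_0\to\bar L$, and $\theta$ is trivial on $\pi(\tilde L^F)$. Let $\tilde X\subseteq\tilde L$ be the Deligne-Lusztig variety attached to $U\cap L$. Comparing torsors over $F\bar\CI\cap\bar L$ gives $\bar Z^L=\bar L^F\times^{\tilde L^F}\tilde X$. So $\delta(l\pi(x))=\theta(l)$ defines a locally constant function on $\bar Z^L$. As conjugation by $T_r^F$ preserves $\tilde X$, we have $\delta(lzt)=\theta(l)\delta(z)\theta(t)$. Hence $(l,t)$ has trace zero on $H_c^*(\bar Z^L)$ unless $\theta(l)\theta(t)=1$, and so
\[H_c^*(\bar Z^L)[\phi]=\theta\otimes H_c^*(\bar Z^L)[\phi_{-1}].\]
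Finally, $\phi_{-1}$ is trivial on $C^F$, and $\bar Z^L/C^F$ is the classical variety $X_{T,U\cap L,0}$ of $L_0$.
\end{proof}

We use one result of Yu \cite[Proposition 4.1 and Theorem 9.4]{Yu}: an element of $G^F$ which intertwines $\chi$ lies in $H^FL^FH^F$, where $H$ is replaced by its preimage in $G_\tx$. As $L\cap G_\tx=L_\tx$, it follows that
\begin{equation}\label{Yu}
\text{every element of $G_r^F$ which intertwines $\chi$ lies in $K^F$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The equalities follow from \eqref{induce} and Lemma \ref{tensor}. Let $\kappa=\pm\kappa_\phi$ be the genuine module of Proposition \ref{kappa}, and let $\rho,\rho'$ be irreducible $L_0^F$-modules. Then
\[\<\ind_{K^F}^{G_r^F}\kappa\otimes\rho,\ \ind_{K^F}^{G_r^F}\kappa\otimes\rho'\>=\<\kappa\otimes\rho,\kappa\otimes\rho'\>_{K^F}=\<\rho,\rho'\>_{L_0^F}.\]
The first equality is Mackey's formula together with \eqref{Yu}. The second holds because $\Hom_{H^F}(\kappa\otimes\rho,\kappa\otimes\rho')=\Hom(\rho,\rho')$ as $L_0^F$-modules, by Schur's lemma.

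(2) This is Proposition \ref{compare}(1) and Lemma \ref{exist}.

(3) By (1) and Proposition \ref{compare}(2), the left hand side of \eqref{norm} equals $\sum_\rho m_\rho^2+\<\Delta,\Delta\>$. By \cite[Theorem 6.8]{DL}, $\sum_\rho m_\rho^2$ is the order of the stabilizer of $\phi_{-1}|_{T_0^F}$ in $W_{L_0}(T_0)^F$. As $\theta$ is a character of $L^F$, this stabilizer is $W_\phi\cap W_{L_0}(T_0)$. By \eqref{depth}, a representative in $G_r^F$ of an element of $W_\phi$ normalizes $(K^+,\chi)$, so it lies in $K$ by \eqref{Yu}. Thus $W_\phi\subseteq W_{L_0}(T_0)$ and $\sum_\rho m_\rho^2=|W_\phi|$. So \eqref{norm} is equivalent to $\Delta=0$.
\end{proof}

\section{An example}\label{s:example}

\subsection{The data}
Let $k=\BF_q((\varpi))$. Let $D=\BF_{q^{12}}((\Pi))$ be the division algebra with $\Pi a=a^q\Pi$ and $\Pi^{12}=\varpi$. Take $G^F=\GL_5(D)$ and $G_\tx^F=\GL_5(\CO_D)$.

Let $W=\ov\BF_q^5$, with standard basis $b_1,\dots,b_5$, standard flag $S_\bullet$ and coordinatewise $q$th power map $\sigma$. We have $\BF_{q^{12}}^5\otimes_{\BF_q}\ov\BF_q=\bigoplus_{i\in\BZ/12}W_i$, where each $W_i$ is a copy of $W$ and $F:W_i\to W_{i+1}$ is $\sigma$. The quotient of $G_\tx$ at depth $s=1/12$ is
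\[G_s=\mathfrak v\rtimes G_0,\qquad G_0=\prod_i\GL(W_i),\qquad\mathfrak v=\bigoplus_i\Hom(W_{i+1},W_i).\]
Define permutations $w_i$, in one-line notation, and weights $\lambda_i$ by the following table. The last column is explained in the proof below.
\[
\begin{array}{c|c|l|l}
i&w_i&\lambda_i&\text{condition}\\ \hline
0&12345&(1,1,1,11,11)&\nu\CF^0_3\subseteq\CF^1_2\\
1&43125&(0,0,10,10,10)&\nu\CF^1_2=0\\
2&12345&(7,9,9,9,9)&\nu\CF^2_1\subseteq\CF^3_2\\
3&53241&(6,6,8,8,8)&\text{none}\\
4&12345&(3,5,5,5,5)&\nu\CF^4_1\subseteq\CF^5_2\\
5&w_1\i&(2,2,4,4,4)&\nu W\subseteq\CF^6_3\\
6&12345&(1,1,1,11,11)&\nu\CF^6_3\subseteq\CF^7_2\\
7&14532&(0,0,10,10,10)&\nu\CF^7_2=0\\
8&12345&(7,7,7,9,9)&\nu\CF^8_3\subseteq\CF^9_4\\
9&52431&(6,6,6,6,8)&\text{none}\\
10&12345&(3,3,3,5,5)&\nu\CF^{10}_3\subseteq\CF^{11}_4\\
11&w_7\i&(2,2,2,2,4)&\nu W\subseteq\CF^{12}_3
\end{array}
\]
By Lang's theorem there are decompositions into lines $W_i=\bigoplus_{a=1}^5l_{i,a}$ with $l_{i+1,a}=F(l_{i,w_i(a)})$. They define an $F$-stable maximal torus of $G_0$. Extending scalars from $\BF_q$ to $k$, we get an unramified maximal torus $T$ of $G$. Since
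\[w_0w_1\cdots w_{11}=(1\,3)(4\,5)\cdot(1\,2)(3\,5)=(1\,2\,3\,4\,5),\]
the sixty lines form a single $F$-orbit, so $T$ is elliptic.

Order the lines totally, so that $l_{i,a}$ precedes $l_{j,a'}$ whenever $\lambda_i(a)<\lambda_j(a')$, and whenever $i=j$ and $a<a'$. Let $U$ be generated by the root subgroups which send a line to an earlier one.

\subsection{The computation}
For $\phi=1$ we have $L=G$. By Theorem \ref{main}(1), $\CR^G_{T,U,r}(1)$ is inflated from $G_0^F$. So Proposition \ref{counter} follows from the next statement.

\begin{proposition}
For $r\ge1$, the restriction of $R^G_{T,U,r}(1)$ to $(G_r^{0+})^F$ contains a nontrivial character with multiplicity $(q^{12}-1)^2$.
\end{proposition}

\begin{proof}
Let $\xi\in\bigoplus_i\Hom(W_i,W_{i+1})=\mathfrak v^*$ be given on each $W_i$ by $b_a\mapsto b_{a-2}$, where $b_0=b_{-1}=0$. It is $F$-fixed. Together with a nontrivial character of $\BF_q$, it defines a nontrivial character $\psi$ of $\mathfrak v^F$.

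\emph{Step 1: reduction to flags.} The quotient $(G_r^{s+})^F\backslash X_{T,U,r}=X_{T,U,s}\times_{FU_s}FU_r$ is an affine space bundle over $X_{T,U,s}$. Put $\mathfrak u=\mathfrak v\cap U_s$. Then
\[X_{T,U,s}=\{(y,g)\in\mathfrak v\times X_{T,U,0};\ F(y)-y\in F({}^g\mathfrak u)\}.\]
The $\psi$-part of its cohomology is the cohomology of the vector bundle with fibres $F({}^g\mathfrak u)$, with coefficients in the Artin-Schreier sheaf of $\xi$. Only the fibres on which $\xi$ vanishes contribute. These lie over the $g$ for which ${}^{g\i}\xi$ sends each of the sixty lines into the span of the earlier ones.

Moreover, $X_{T,U,0}/T_0^F$ is an affine space bundle over its image in the flag variety of $G_0$, see \cite[\S1]{DL}. Write the flag in $W_i$ as $\sigma^i\CF^i$, and put $\nu=\sigma\i\xi:W\to W$. It follows that the multiplicity of $\psi$ is the Euler characteristic of the variety $Y$ of sequences $(\CF^0,\dots,\CF^{12})$ of complete flags in $W$ such that:
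\begin{itemize}
\item $\CF^0=\sigma^{12}\CF^{12}$;
\item $(\CF^i,\CF^{i+1})$ has position $w_i$, meaning that there is a basis $(f_a)_a$ adapted to $\CF^i$ for which $(f_{w_i(a)})_a$ is adapted to $\CF^{i+1}$;
\item $\nu\CF^i_a\subseteq\CF^{i+1}_c$, where $c$ is the number of entries of $\lambda_{i+1}$ smaller than $\lambda_i(a)$.
\end{itemize}
The conditions of the third kind amount to the last column of the table.

\emph{Step 2: the variety $Y$.} We have $\CF^{2j}=\CF^{2j+1}$. Since $\ker\nu=S_2$ and $\nu W=S_3$, the conditions in rows $1,5,7,11$ say that $\CF^0$, $\CF^6$ and $\CF^{12}$ have the form
\[\CF(l,h)=(l\subset S_2\subset S_3\subset h).\]
The conditions in rows $0$ and $6$ then hold automatically.

Let $\CF^0=\CF(l,h)$ and $\CF^6=\CF(l',h')$. Position $w_1$ means that
\[\CF^2=(\<v\>\subset\<v,y\>\subset\<v,y\>+l\subset h),\qquad v\in h\setminus S_3,\quad y\in S_3\setminus S_2.\]
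As $0\ne\nu v\in S_3$, row $2$ says that $\<y\>=\<\nu v\>$. This is possible exactly when $h\ne S_4$. Then $\CF^2$ is determined by a vector
\[v=b_5+x_4b_4+x_3b_3+x_2b_2+x_1b_1,\]
where $x_4$ is the coordinate of $h$ and $x_1,x_2,x_3$ are free. In the same way $h'\ne S_4$, and $\CF^4$ is determined by a vector $v'\in h'$ with coordinates $x'_a$.

The pair $(\CF^3,\CF^4)$ has position $w_3=(1\,5)(2\,3)$ if and only if $h\ne h'$ and $\<\nu v\>+l=\<\nu v'\>+l'$. Intersecting with $S_2$, the last equation becomes
\[l=l'=\<\nu v-\nu v'\>=\sigma\i\<(x_4-x_4')b_2+(x_3-x_3')b_1\>.\]
Thus the flags between $\CF^0$ and $\CF^6$ exist if and only if
\[l=l'\ne S_1,\qquad h\ne h',\qquad h,h'\ne S_4.\]
In that case $x'_3$ is determined, and the coordinates $x_1,x_2,x_3,x_1',x_2'$ range over $\BA^5$.

Rows $7$ to $11$ pose the same problem for the dual flags and the transpose of $\nu$, which has the same shape in the basis $b_5^*,\dots,b_1^*$. So, with $\CF^{12}=\CF(l'',h'')$, they require
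\[h'=h''\ne S_4,\qquad l'\ne l'',\qquad l',l''\ne S_1,\]
and contribute another $\BA^5$.

Finally $l=\sigma^{12}l''$ and $h=\sigma^{12}h''$. So each of $l''$ and $h''$ ranges over the points of an affine line which are not fixed by $\sigma^{12}$. Hence
\[Y\cong(\BA^1\setminus\BF_{q^{12}})^2\times\BA^{10},\]
whose Euler characteristic is $(1-q^{12})^2$.
\end{proof}

\end{document}
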